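\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amscd}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Corr}{\mathbf{Corr}^{\mathrm{fr}}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

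\begin{document}

\title[\'Etale excision over a base scheme]{The \'etale excision map for homotopy invariant framed presheaves over a base scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Etale excision for $\A^1$-invariant quasi-stable framed presheaves is known over every field, by the work of Garkusha--Panin, Druzhinin--Panin and Druzhinin--Kylling. We determine exactly when it holds over an arbitrary base scheme. Apart from the trivial case of a Zariski neighbourhood, it holds for all such presheaves if and only if the closed subset does not contain the fibre and there is a non-empty framed correspondence to the \'etale neighbourhood. The second condition is automatic precisely over henselian local rings. Over $\Z$ it is a condition on the splitting of a prime.

We also show that, over a separated noetherian scheme $B$, the Zariski and the Nisnevich topologies give the same framed motivic spectra, or the same Voevodsky motives, if and only if $B$ is a disjoint union of henselian local schemes of dimension at most one.
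\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's framed correspondences \cite{Vo} provide the transfers on which Garkusha and Panin built the theory of framed motives \cite{GP1}. One of the geometric inputs of that theory is \'etale excision on local schemes. Over an infinite field, its injective part is proved in \cite{GP2}, and so is its surjective part in characteristic different from $2$. Druzhinin and Panin \cite{DP} removed the restriction on the characteristic. Druzhinin and Kylling \cite[Theorem 3.4]{DK} then covered finite fields; see also \cite[Appendix B]{EHKSY}.

Over a base of positive dimension, the results known to us proceed by enlarging the topology. Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO1,DKO2} work with the trivial fibre topology, which imposes excision along the preimages of closed subsets of the base. Druzhinin and Sosnilo \cite{DS} proved that descent for this topology together with Zariski descent implies Nisnevich descent, for $\A^1$-invariant group-like framed presheaves.

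In this paper we decide, for every base, every distinguished square and every point, whether \'etale excision holds. No descent condition is put on the presheaves.

Let $B$ be a quasi-compact quasi-separated scheme. We call a presheaf of abelian groups on $\Z F_*(B)$ \emph{admissible} if it is additive, $\A^1$-invariant and quasi-stable. Consider an elementary distinguished square of smooth $B$-schemes
\begin{equation}\label{square}
\begin{CD}
X'-S' @>>> X'\\
@VVV @VV{\Pi}V\\
X-S @>>> X.
\end{CD}
\end{equation}
Let $x$ be any point of $S$, let $x'\in S'$ be the point above it, and let $b\in B$ be its image. Put $U=\Spec\cO_{X,x}$ and $U'=\Spec\cO_{X',x'}$, and let $\pi\colon U'\to U$ be induced by $\Pi$. The \emph{excision map} of an admissible presheaf $\cF$ is
\begin{equation}\label{exc}
\pi^*\colon \cF(U-S)/\mathrm{Im}\,\cF(U)\longrightarrow \cF(U'-S')/\mathrm{Im}\,\cF(U').
\end{equation}
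It does not change if we shrink $B$, $X$, $X'$ around $b$, $x$, $x'$. So, whenever \eqref{exc} is discussed, \emph{we assume that $B$, $X$, $X'$ are affine, that $X$ has constant relative dimension $d$, and that the fibres $X_b$ and $X'_b$ are connected}. Let $\eta$ be the generic point of $X_b$. We shall use the following condition.
\begin{itemize}
\item[(T)] There are a non-empty finite syntomic $\cO_{X,\eta}$-scheme $T$ and a $B$-morphism $T\to X'$.
\end{itemize}
The morphism need not be a morphism over $X$. Condition (T) says that some framed correspondence from $\Spec\cO_{X,\eta}$ to $X'$ has non-empty support. It does not involve $S$.

\begin{thm}\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)] the map \eqref{exc} is surjective for every admissible presheaf;
\item[(ii)] the map \eqref{exc} is bijective for every admissible presheaf;
\item[(iii)] either $\pi$ is an isomorphism, or $\eta\notin S$ and {\rm (T)} holds.
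\end{itemize}
If $\eta\notin S$, they are also equivalent to the injectivity of \eqref{exc} for every admissible presheaf.
\end{thm}

Condition (T) can be made explicit in two basic cases.

\begin{cor}\label{hens}
If $\cO_{B,b}$ is henselian and $\eta\notin S$, then \eqref{exc} is bijective for every admissible presheaf. If $\cO_{B,b}$ is not henselian, then for some square and some point above $b$ with $\eta\notin S$ both injectivity and surjectivity fail for suitable admissible presheaves.
\end{cor}

Over a field, $\eta\in S$ forces $\pi$ to be an isomorphism. Thus Corollary \ref{hens} contains the excision theorems for presheaves quoted above.

\begin{cor}\label{arith}
Let $B$ be open in the spectrum of the ring of integers of a number field, let $b$ be a closed point, let $X$ and $X'$ be connected, and let $\eta\notin S$. Let $K\subset K'$ be the algebraic closures of $\mathbb Q$ in the function fields of $X$ and $X'$, and let $\mathfrak p$, $\mathfrak p'$ be their primes below $x$, $x'$. Then \eqref{exc} is bijective for every admissible presheaf if and only if $\mathfrak p'$ is the only prime of $K'$ above $\mathfrak p$.
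\end{cor}

For example, let $X=\A^1_{\Z[1/2]}$, $S=\{y^2+1=0\}$ and $X'=\A^1_{\Z[i,1/2]}-\{y+i=0\}$. Excision holds at a point above an odd prime $p$ exactly when $p\equiv3\pmod 4$.

For presheaves of spectra with Zariski descent our construction works without the condition $\eta\notin S$. This leads to the next theorem. Let $\Corr(B)$ be the $\infty$-category of smooth $B$-schemes and framed correspondences of \cite{EHKSY}. For a topology $\tau$, let $\SH^{\mathrm{fr}}_\tau(B)$ be the category of $\Gm$-spectra of $\A^1$-invariant presheaves of spectra on $\Corr(B)$ with $\tau$-descent.

\begin{thm}\label{zarnis}
For a separated noetherian scheme $B$ the following are equivalent:
\begin{itemize}
\item[(i)] every $\A^1$-invariant presheaf of spectra on $\Corr(B)$ with Zariski descent has Nisnevich descent;
\item[(ii)] the inclusion $\SH^{\mathrm{fr}}_{\Nis}(B)\subset\SH^{\mathrm{fr}}_{\Zar}(B)$ is an equivalence;
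\item[(iii)] $B$ is a finite disjoint union of spectra of henselian local rings of dimension at most one.
\end{itemize}
The same holds for complexes of presheaves on the category of finite correspondences \cite{CD}. In particular, $\DM_{\Nis}(B)=\DM_{\Zar}(B)$ if and only if {\rm (iii)} holds.
\end{thm}

The case of a field is proved in \cite{DS}. In the introduction of that paper it is expected that $\DM_{\Nis}=\DM_{\Zar}$ does not extend to bases of positive dimension. Theorem \ref{zarnis} confirms this for $\Z$ and in dimensions at least two, and shows that the equality does extend to $\Z_p$ and to $k[[t]]$. Since $\SH^{\mathrm{fr}}_{\Nis}(B)\simeq\SH(B)$ by \cite[Theorem 18]{Ho}, we obtain for instance $\SH(\Z_p)\simeq\SH^{\mathrm{fr}}_{\Zar}(\Z_p)$.

The proofs in \cite{GP2,DP} start from an almost elementary fibration for which $S$ is finite over the base of the fibration. We do not use one. We pass a generic curve through the diagonal and through a scheme $T$ obtained from (T), and we use the divisor $T$ itself to compactify this curve. Several ingredients are borrowed. Framings are controlled by prescribing sections on first order neighbourhoods, as in \cite{DP}. Normally framed correspondences and curves come from \cite{EHKSY} and \cite{AD}. The compactification is a form of the contraction of components in \cite[6.7]{BLR}. The return from an infinite residue field by a correspondence of degree one follows the idea of \cite{DK} and \cite[Appendix B]{EHKSY}. The quadric in Lemma \ref{oper} is a pull-back of the one studied in \cite{ADF}.

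\section{Recollections on framed correspondences over a base}\label{recol}

We write $Sm/B$ for the category of separated smooth $B$-schemes of finite presentation.

\begin{defs}[\cite{Vo,GP1}]
A \emph{framed correspondence} $c=(Z,W,\varphi,g)\in Fr_n(Y_1,Y_2)$ consists of a closed subscheme $Z\subset\A^n_{Y_1}$ finite over $Y_1$, an \'etale neighbourhood $W$ of $Z$, functions $\varphi=(\varphi_1,\dots,\varphi_n)$ on $W$ with zero scheme $Z$, and a $B$-morphism $g\colon W\to Y_2$. These data are taken up to refinement of $W$. The scheme $Z$ is the \emph{support}.
\end{defs}

Correspondences are composed by fibre product. In $c_2\circ c_1$ the coordinates and the functions of $c_1$ are listed first. The category $\Z F_*(B)$ is obtained by linearizing and by identifying a correspondence with support $Z_1\sqcup Z_2$ with the sum of its two parts. Put $\sigma_Y=(0\times Y,\A^1_Y,t,pr)$. A presheaf is \emph{quasi-stable} if all $\sigma_Y^*$ are bijective, and \emph{stable} if they are identities.

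\begin{rem}\label{synt}
Let $Z\subset\A^n_Y$ be closed, finite over $Y$, and locally cut out by $n$ functions. Then these functions form a regular sequence at the points of $Z$ and a local basis of the conormal module, and $Z$ is syntomic over $Y$ \cite[Tag 00SW]{St}. In particular, supports are finite locally free. So an additive presheaf with transfers along finite locally free morphisms, compatible with base change and composition, gives a stable $\Z F_*$-presheaf.
\end{rem}

The value of a presheaf on a local scheme such as $U$, or on $U-S$ or $\A^1\times U$, is the colimit of the corresponding values over open neighbourhoods. Correspondences from such schemes spread out, so they act on these groups.

\begin{rem}\label{shrink}
The square \eqref{square} can be shrunk into any given neighbourhoods of $x$ and $x'$. Indeed, take a small affine neighbourhood $X''$ of $x'$ and a small principal neighbourhood $X_a$ of $x$ with $S\cap X_a\subset\Pi(S'\cap X'')$, and pass to $X''_a\to X_a$. By the local structure of smooth and \'etale morphisms we may arrange in this way that
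\begin{itemize}
\item[(a)] $X$ is cut out by functions $\chi_1,\dots,\chi_{m-d}$ in a principal open subscheme of $\A^m_B$;
\item[(b)] $X'$ is open in $\{p=0\}\subset\A^1\times X$ for a polynomial $p\in\cO(X)[t]$ whose derivative $p'$ is invertible on $X'$.
\end{itemize}
We fix functions $a_1,\dots,a_\nu$ on $X$ with zero set $S$, and give $S$ the scheme structure they define. Since $\Pi$ is \'etale, $S'=\Pi^{-1}(S)\to S$ is an isomorphism for this structure too.
\end{rem}

\section{Two main theorems}

We prove excision for presheaves on a category of pairs; compare \cite[Section 3]{DP}.

\begin{defs}
A \emph{pair} $(Y,S_Y)$ consists of $Y\in Sm/B$ and a closed subset $S_Y$ with quasi-compact complement. A \emph{correspondence of pairs} $(Y_1,S_1)\to(Y_2,S_2)$ is a framed correspondence $(Z,W,\varphi,g)$ from $Y_1$ to $Y_2$ such that $Z\cap g^{-1}(S_2)$ lies over $S_1$.

A \emph{theory with supports} is a contravariant functor $Q$ from this category to abelian groups which is additive with respect to disjoint supports, $\A^1$-invariant and quasi-stable, and satisfies $Q(Y,\emptyset)=0$. It is \emph{Zariski excisive} if $Q(Y,S_Y)\to Q(Y^\circ,S_Y)$ is bijective for every quasi-compact open $Y^\circ\subset Y$ containing $S_Y$.
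\end{defs}

\begin{constr}\label{QF}
A correspondence of pairs restricts to a correspondence from $Y_1-S_1$ to $Y_2-S_2$. Hence an admissible presheaf $\cF$ defines the theory with supports $Q(Y,S_Y)=\cF(Y-S_Y)/\mathrm{Im}\,\cF(Y)$.
\end{constr}

For an $X$-scheme $Y$ we let $S_Y$ be the preimage of $S$ and write $Q(Y)=Q(Y,S_Y)$.

\begin{thm}[Excision]\label{suff}
Let $Q$ be a theory with supports. Assume {\rm (T)} and one of the conditions
\begin{itemize}
\item[(I)] $\eta\notin S$;
\item[(II)] $Q$ is Zariski excisive.
\end{itemize}
Then $\pi^*\colon Q(U)\to Q(U')$ is bijective.
\end{thm}

\begin{thm}[Failure of excision]\label{nec}
{\rm (a)} If $\eta\in S$ and $\pi$ is not an isomorphism, then \eqref{exc} is not surjective for some stable admissible presheaf.

{\rm (b)} If $\eta\notin S$ and {\rm (T)} fails, then \eqref{exc} is not surjective for some stable admissible presheaf, and not injective for another.
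\end{thm}

These are proved in Sections \ref{sec-suff} and \ref{sec-nec}.

\begin{proof}[Proof of Theorem \ref{main}]
Construction \ref{QF} and Theorem \ref{suff}(I) give (iii)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(i), and Theorem \ref{nec} gives (i)$\Rightarrow$(iii). The last assertion follows from Theorem \ref{nec}(b).
\end{proof}

\section{Notation and conventions}

\begin{lem}\label{noeth}
It suffices to prove Theorem \ref{suff} for noetherian $B$.
\end{lem}

\begin{proof}
Write $B=\lim B_i$ with $B_i$ affine of finite type over $\Z$. Spread $T$ out over an affine neighbourhood of $\eta$. For large $i$ the square, the subscheme $S$ and the scheme $T$ with its two morphisms descend to $B_i$. Let $b_i$, $x_i$, $x_i'$ be the images of $b$, $x$, $x'$. The fibres over $b$ come from those over $b_i$ by a field extension. So the latter are connected, (T) holds over $B_i$, and so does (I) if it holds over $B$.

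Composing $Q$ with base change gives a theory with supports $Q_i$ over $B_i$, which is Zariski excisive if $Q$ is. Every principal neighbourhood of $x$ or $x'$ descends to some $B_i$. Hence $Q(U)\to Q(U')$ is the colimit of the maps $Q_i(U_i)\to Q_i(U'_i)$.
\end{proof}

\emph{In this section and the next one $B$ is noetherian.}

\begin{defs}
Let $P$ be an affine $B$-scheme and let $Y\in Sm/B$ be affine. A \emph{triple} from $P$ to $Y$ is $(Z,\varphi,g)$, where $Z\subset\A^N_P$ is a closed subscheme finite over $P$, $\varphi$ is an $N$-tuple of generators of its conormal module, and $g\colon Z\to Y$ is a $B$-morphism.
\end{defs}

Triples are the normally framed correspondences of \cite{EHKSY}. The next lemma is an elementary part of the comparison made there.

\begin{lem}\label{lift}
Every triple is induced by a framed correspondence with an affine \'etale neighbourhood. Two such correspondences inducing the same triple are the ends of a correspondence from $\A^1\times P$ which induces the constant triple.
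\end{lem}

\begin{proof}
We use the following fact \cite[Tag 07M7]{St}: a $B$-morphism from a closed subscheme of an affine $B$-scheme to a smooth affine $B$-scheme extends to an affine \'etale neighbourhood of that subscheme.

By Nakayama's lemma, lifts of the $\varphi_i$ cut out $Z$ in a principal open neighbourhood. Extending $g$ proves the first claim.

Let $(Z,W,\varphi^i,g^i)$, $i=0,1$, induce the same triple. We may take the same affine $W$ for both. The morphisms $g^0$, $g^1$, $g$ glue to a morphism on the closed subscheme $(\{0,1\}\times W)\cup(\A^1\times Z)$ of $\A^1\times W$. Extend it to an \'etale neighbourhood. The functions $(1-\theta)\varphi^0+\theta\varphi^1$ cut out $\A^1\times Z$ in a Zariski neighbourhood of it, and we obtain the required homotopy.
\end{proof}

\begin{defs}
Let $Y$ be a smooth affine $X$-scheme. Let $P$ be a local scheme of a smooth $X$-scheme, or the affine line over such a local scheme. A \emph{marking} of a triple $(Z,\varphi,g)$ from $P$ to $Y$ is an open and closed subscheme $\Gamma\subset g^{-1}(S_Y)$ whose image in $P$ lies in $S_P$. The marking is \emph{full} if $\Gamma=g^{-1}(S_Y)$.
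\end{defs}

\begin{lem}\label{oper}
One can attach a homomorphism $c^\natural\colon Q(Y)\to Q(P)$ to every fully marked triple $c$, and to every marked triple if $Q$ is Zariski excisive, so that the following hold.
\begin{enumerate}
\item It is compatible with base change along $X$-morphisms $P_1\to P$ and with composition with $X$-morphisms $Y\to Y_1$. In particular, the two ends of a marked triple over $\A^1\times P$ give the same map.
\item It is additive for decompositions $Z=Z_1\sqcup Z_2$, and it is zero if $\Gamma=\emptyset$.
\item For local $P$, it does not change if $\varphi$ is multiplied by a matrix of determinant $1$. Nor does it change if $Z$ is replaced by the graph in $\A^1\times\A^N_P$ of $\lambda|_Z$, where $\lambda\in\cO(\A^N_P)$, framed by $(t-\lambda,\varphi)$.
\item Let $P$ be local, let $Z$ be a section of $\A^N_P$ with $\det(\partial\varphi_i/\partial t_j)=1$, let $g\colon P=Z\to Y$ be an $X$-morphism, and let the marking be full. Then $c^\natural=g^*$.
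\end{enumerate}
\end{lem}

\begin{proof}
For a full marking, choose a correspondence $\tilde c$ inducing $c$ as in Lemma \ref{lift}. It is a correspondence of pairs. Put $c^\natural=(\sigma_P^*)^{-N}\tilde c^{\,*}$. By Lemma \ref{lift} this is independent of the choice. This definition makes sense for any affine target pair.

Now let $Q$ be Zariski excisive. Put
\[
\hat Y=\Big\{z(1-z)=\sum a_iw_i\Big\}\subset Y\times\A^1_z\times\A^\nu_w,\qquad
\hat S=\{a_1=\dots=a_\nu=z=0\}\subset\hat Y.
\]
The scheme $\hat Y$ is smooth over $Y$. The substitution $y=w/(1-z)$ identifies the neighbourhood $\{z\ne1\}$ of $\hat S$ with the neighbourhood $\{\sum a_iy_i\neq1\}$ of $S_Y\times\A^\nu$ in $Y\times\A^\nu$. So the zero section $\iota\colon Y\to\hat Y$ induces an isomorphism $\iota^*\colon Q(\hat Y,\hat S)\to Q(Y)$.

Given a marked triple, choose $z\in\cO(Z)$ equal to $0$ on $\Gamma$ and to $1$ on $g^{-1}(S_Y)-\Gamma$. Then $z(1-z)=\sum a_iw_i$ for some $w_i\in\cO(Z)$. This gives a lift $\hat g\colon Z\to\hat Y$ of $g$ with $\hat g^{-1}(\hat S)=\Gamma$. Put
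\[
c^\natural=(Z,\varphi,\hat g)^\natural\circ(\iota^*)^{-1}.
\]
Two choices of $w$ for the same $z$ are joined by a linear homotopy. Any other choice of $z$ has the form $z+\sum a_iv_i$, and is reached by the homotopy
\[
z_\theta=z+\theta\sum a_iv_i,\qquad w_\theta=w+\theta(1-z-z_\theta)v.
\]
In both homotopies the preimage of $\hat S$ is $\A^1\times\Gamma$. Thus $c^\natural$ is well defined. For a full marking one may take $z=0$ and $w=0$, so the two definitions agree.

Property (1) and additivity follow from the construction. If $\Gamma=\emptyset$, the correspondence factors through a pair with empty closed subset, so it acts as zero.

For (3), the ring $\cO(Z)$ is semi-local. So a matrix of determinant $1$ is a product of elementary matrices, and is joined to the identity by a path of invertible matrices. The graphs of $\theta\lambda$ join the graph of $\lambda$ to $0\times Z$ framed by $(t,\varphi)$. This last triple is induced by $\tilde c\circ\sigma_P$, and so it gives $c^\natural$.

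For (4), start with the level zero triple $g$. Taking graphs of constants $N$ times gives the section $Z=\{t_i=\lambda_i\}$ framed by the $t_i-\lambda_i$. The framing $\varphi$ differs from this one by the Jacobian matrix, so (3) applies.
\end{proof}

\begin{defs}
Let $P$ be a noetherian affine scheme. A \emph{framed curve} over $P$ is the zero scheme $C$ of given functions $\varphi_1,\dots,\varphi_{N-1}$ on an open subscheme of $\A^N_P$. No flatness or dimension condition is imposed.

A \emph{framed divisor} on $C$ is a closed subscheme $D\subset C$ finite over $P$, together with a generator $f$ of its conormal module in $C$. A \emph{homotopy} is a framed divisor on $\A^1\times C$ over $\A^1\times P$. The \emph{trace} of $(D,f)$ on a closed subscheme $E\subset C$ is the pair $(\Gamma,\varepsilon)$, where $\Gamma=D\cap E$ and $\varepsilon$ is the image of $f$ in the conormal module of $\Gamma$ in $E$.
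\end{defs}

Lift $f$ to an element $\tilde f$ of the conormal module of $D$ in $\A^N_P$. Then $(\varphi,\tilde f)$ generates this module. By Remark \ref{synt}, $D$ is an effective Cartier divisor on $C$ and is syntomic over $P$. Together with a morphism $D\to Y$ it gives a triple. By Lemma \ref{oper}(3), the choice of $\tilde f$ does not affect the operations over a local scheme. We call $(D,f)$ a \emph{normalized section} if $D\to P$ is an isomorphism and the Jacobian determinant of $(\varphi,\tilde f)$ is $1$.

\begin{lem}\label{lineq}
Let $C$ be a framed curve over a noetherian semi-local affine scheme $P$. Let $E\subset C$ be a closed subscheme with finite closed fibres, and let $\Xi$ be a finite set of closed points of the closed fibres of $C$. Let $D_0$, $D_1$ be framed divisors with the same trace $(\Gamma,\varepsilon)$ on $E$. Then there are framed divisors $G_0$, $G_1$ disjoint from $E\cup\Xi$ and a homotopy $H$ from $D_0\sqcup G_0$ to $D_1\sqcup G_1$ with
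\[
H\cap(\A^1\times E)=\A^1\times\Gamma.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{compact} of the Appendix to the divisor $D_0+D_1$, and then Lemma \ref{boundary}. We get $\bar C$, $L$, $s_\infty$, $C^\circ$, $\bar E$ and sections $\tau_n$ of $L^n$ on $\bar E$.

The framing $f_i$ of $D_i$ is a function on the subscheme $2D_i$. The intersection $2D_i\cap\bar E$ is defined in $\bar E$ by the square of the ideal of $\Gamma$. There $f_is_\infty^n$ and $\tau_n$ agree, so they glue to a section on the scheme-theoretic union $2D_i\cup\bar E$. Prescribe also non-zero values at the points of $\Xi\cap C^\circ$ outside this union. For large $n$, by Serre vanishing, these data extend to a section $s_i\in H^0(\bar C,L^n)$.

By Nakayama's lemma the zero scheme of $s_i$ is $D_i\sqcup G_i$. It meets $\bar E$ exactly in $\Gamma\subset D_i$. So $G_i$ lies in $C^\circ$ and misses $E\cup\Xi$.

Let $H$ be the zero scheme of $s_\theta=(1-\theta)s_0+\theta s_1$. It meets $\A^1\times\bar E$ exactly in $\A^1\times\Gamma$. Hence it lies in the affine scheme $\A^1\times C^\circ$. It is also proper over $\A^1\times P$, so it is finite. Frame it by $s_\theta/s_\infty^n$.
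\end{proof}

\begin{lem}\label{move}
Let $P$ be a noetherian semi-local affine scheme. Let $Y$ be a smooth affine $P$-scheme of constant relative dimension with a section $\delta$, and let $Y^\circ\subset Y$ be open and dense in each closed fibre. Then there are
\begin{itemize}
\item a framed curve $C$ with irreducible closed fibres and a $P$-morphism $C\to Y$,
\item a normalized section $\Delta\subset C$ lifting $\delta$,
\item framed divisors $G_0$, $G_1$ mapping to $Y^\circ$, and a homotopy from $\Delta\sqcup G_0$ to $G_1$.
\end{itemize}
In particular $\deg G_1=\deg G_0+1$, so $G_1\to P$ is surjective.
\end{lem}

\begin{proof}
Replacing $Y$ by $Y\times\A^1$, we may assume that its relative dimension $r$ is positive. Embed $Y$ in $\A^N_P$. Since $P$ is semi-local, $Y$ is cut out near $\delta(P)$ by $N-r$ functions.

In a regular local ring of dimension $r$, any $h\neq0$ stays non-zero modulo $r-1$ members of a suitable regular system of parameters. Indeed, let $t_1,\dots,t_r$ be such a system and $r\ge2$. The elements $t_2-t_1^j$, $j\geq1$, generate distinct primes of height one. So one of them does not divide $h$, and we conclude by induction.

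Apply this to $\cO_{Y_u,\delta(u)}$ for each closed point $u\in P$, with $h$ vanishing on $Y_u-Y^\circ$. By the Chinese remainder theorem, the parameters can be lifted, up to units, to functions $\psi_1,\dots,\psi_{r-1}$ in the ideal of $\delta(P)$, simultaneously for all $u$. Their zero scheme is a smooth relative curve near $\delta(P)$. Remove from each closed fibre the components not passing through $\delta(u)$. A neighbourhood of $\delta(P)$ in what remains is a framed curve $C$ with irreducible closed fibres. These fibres meet $Y-Y^\circ$ in a finite set $\Xi$.

The conormal module of $\Delta=\delta(P)$ in $C$ is free of rank one, and we rescale a generator to normalize $\Delta$. Now apply Lemma \ref{lineq} with $D_0=\Delta$ and $D_1=E=\emptyset$.
\end{proof}

\section{Bijectivity of the \'etale excision}\label{sec-suff}

We keep the hypotheses of Theorem \ref{suff}. Put $\kappa=\kappa(x)=\kappa(x')$. For $M\ge1$, let $\wt U$ and $\wt U'$ be the local schemes of $\A^M_U$ and $\A^M_{U'}$ at the generic points of the closed fibres. They have the same infinite residue field $\tilde\kappa$. Let $\tilde\pi\colon\wt U'\to\wt U$ be the natural morphism.

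\begin{prop}\label{key}
Shrink the square in any way such that {\rm (a)} and {\rm (b)} of Remark \ref{shrink} hold. Then for some $M$ there is a homomorphism $l\colon Q(X')\to Q(\wt U)$ such that
\[
l\circ\Pi^*\colon Q(X)\to Q(\wt U)\qquad\text{and}\qquad\tilde\pi^*\circ l\colon Q(X')\to Q(\wt U')
\]
are the pull-back maps.
\end{prop}

The proof needs a construction and several lemmas. We first strengthen condition (T).

\begin{lem}\label{access}
Assume {\rm (T)}. For every open neighbourhood $X''$ of $x'$ there are a finite syntomic $U$-scheme $T$ and a $B$-morphism $T\to X''$ such that the image of $T\times_U\kappa$ in $X''\times_B\kappa$ meets the connected component of the rational point $x'$.
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\kappa$. For $Y=X$ or $X'$, let $\pi_0(Y)$ be the finite set of components of $Y_\Omega=Y\times_B\Omega$. The absolute Galois group of $\kappa(b)$ acts on it transitively, since $Y_b$ is connected. Let $\omega_0\in\pi_0(X)$ and $\omega_0'\in\pi_0(X')$ be the components of $x$ and $x'$.

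Call $\omega\in\pi_0(Y)$ \emph{accessible} if there are a finite syntomic $U$-scheme $T$ and a $B$-morphism $T\to Y$ such that the image of $T\times_U\Omega$ meets $\omega$. The component $\omega_0$ is accessible, with $T=U$.

If $\omega$ is accessible, the morphism can be chosen to land in any open $Y^\circ$ meeting $Y_b$. To see this, apply Lemma \ref{move} over $P=T$ to $T\times_BY$ and its given section, and replace $T$ by $G_1$. The closed fibres of the curve are connected and have rational points, so they are geometrically connected. Therefore $G_1$ still meets $\omega$. It thus suffices to show that $\omega'_0$ is accessible.

By (T) there are an open $X^\circ\ni\eta$, a finite syntomic $X^\circ$-scheme $T^\circ$ with $T^\circ_b\ne\emptyset$, and a $B$-morphism $T^\circ\to X'$. Write $\omega\Rightarrow\omega'$ if some point of $T^\circ_\Omega$ maps both to $\omega\in\pi_0(X)$ and to $\omega'\in\pi_0(X')$. The set of such points is open and closed in $T^\circ_\Omega$, so it maps onto $\omega\cap X^\circ_\Omega$. Suppose that $\omega$ is accessible by means of $T\to X^\circ$. Then $T\times_{X^\circ}T^\circ$ shows that $\omega'$ is accessible, and hence so is the component $\Pi(\omega')\in\pi_0(X)$ below it.

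Make $\pi_0(X)$ a directed graph, with an arrow from $\omega$ to $\Pi(\omega')$ whenever $\omega\Rightarrow\omega'$. The relation $\Rightarrow$ is non-empty and Galois invariant. So $\omega_1\Rightarrow\omega_0'$ for some $\omega_1$, and there is an arrow from $\omega_1$ to $\omega_0$. Every vertex reachable from $\omega_0$ is then reachable from $\omega_1$; here paths of length zero are allowed. By transitivity of the Galois action, these two sets of vertices have the same cardinality. So $\omega_1$ is reachable from $\omega_0$. It follows that $\omega_1$ is accessible, and hence so is $\omega_0'$.
\end{proof}

Now shrink the square as in Proposition \ref{key}, and take $T\to X'$ from Lemma \ref{access}.

\begin{constr}\label{curve}
Choose a closed embedding $T\subset\A^n_U$, with $n\geq2$, which misses the zero section. Put $r=d+n$ and
\[
Y=U\times_BX\times\A^n,\qquad Y'=U\times_BX'\times\A^n.
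\]
Then $T$ is a closed subscheme of $Y'$ and also of $Y$. Let $\Delta\subset Y$ be the section $u\mapsto(u,u,0)$. Let $j_1,\dots,j_q$ generate the ideal $J$ of $\Delta\sqcup T$ in $Y$. Put $M=(r-1)q$, let $u_{ki}$ be the coordinates of $\A^M$, and set
\[
\psi_k=\sum_{i=1}^q u_{ki}\,j_i\qquad(k=1,\dots,r-1).
\]
Define
\[
C=\{\psi_1=\dots=\psi_{r-1}=0\}\subset Y_{\wt U},\qquad C'=C\times_YY'.
\]
Let $g\colon C\to X$ and $g'\colon C'\to X'$ be the projections to the middle factors. We write $\Pi$ also for the \'etale morphism $C'\to C$, and $\Delta$, $T$ also for their base changes to $\wt U$.

Lift the $\psi_k$ and the coefficients of $p$ to the ambient principal open subschemes of affine spaces. Then $C\subset\A^{m+n}_{\wt U}$ is a framed curve with equations $\varphi=(\chi,\psi)$, and $C'\subset\A^1\times\A^{m+n}_{\wt U}$ is a framed curve with equations $(p/p',\varphi)$.
\end{constr}

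\begin{lem}\label{generic}
{\rm (a)} The conormal modules of $\Delta$ in $C$ and of $T$ in $C'$ are free of rank one.

{\rm (b)} The connected component of the closed fibre of $C'$ which contains $c'=(x',0)$ is irreducible and meets $T$.

{\rm (c)} If $\eta\notin S$, then the closed fibre of $g^{-1}(S)$ is finite.
\end{lem}

\begin{proof}
(a) The module $J/J^2$ is locally free of rank $r$, since $\Delta\sqcup T$ is finite syntomic over $U$. At each closed point, the $r-1$ generic combinations $\psi_k$ of its generators are linearly independent. So the quotient is locally free of rank one, and it is free because $\Delta\sqcup T$ is semi-local. The conormal modules of $T$ in $C$ and in $C'$ agree, as $\Pi$ is \'etale.

(b) Let $Y'_0$ be the component of $Y'_\kappa$ containing $c'$. It is irreducible, and it meets $T$ by Lemma \ref{access}. The common zero set $\Theta$ of the $j_i$ in $Y'_0$ is finite. The equations $\psi_k=0$ define a vector subbundle of $(Y'_0-\Theta)\times\A^M$, whose total space is irreducible. Put $C'_0=C'\cap (Y'_0)_{\tilde\kappa}$. The generic fibre of that total space over $\A^M_\kappa$ is $C'_0-\Theta_{\tilde\kappa}$. This is dense in $C'_0$, because all components of $C'_0$ have positive dimension. So $C'_0$ is irreducible. It is open and closed in the closed fibre of $C'$, and it contains $c'$ and a point of $T$.

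(c) The scheme $(S\times_B\kappa)\times\A^n$ has dimension at most $r-1$. Outside a finite set, the equations $\psi_k=0$ define over it a vector bundle of rank $M-r+1$. The total space has dimension at most $M$, so its generic fibre over $\A^M_\kappa$ is finite.
\end{proof}

\begin{notn}\label{E}
Frame $\Delta\subset C$ so that it is a normalized section. Put $\Gamma=\Delta\cap g^{-1}(S)$; it maps isomorphically to $S_{\wt U}$. Define a closed subscheme $E\subset g^{-1}(S)$ as follows:
\begin{itemize}
\item in case (I), $E=g^{-1}(S)$;
\item in case (II), $E$ is given in $g^{-1}(S)$ by the square of the ideal of $\Gamma$.
\end{itemize}
In both cases the closed fibre of $E$ is finite. Let $(\Gamma,\varepsilon)$ be the trace of $\Delta$ on $E$. Since $\Pi^{-1}(E)\to E$ is an isomorphism, we regard $E$ and $\Gamma$ also as subschemes of $C'$.

A framed divisor $D$ on $C$ or $C'$ with $D\cap E=\Gamma$ is marked by $\Gamma$. In case (I) this marking is full. In case (II), Nakayama's lemma shows that $\Gamma$ is open and closed in the preimage of $S$ in $D$. The same applies to homotopies and after base change. So Lemma \ref{lineq} and Lemma \ref{oper}(1),(2) give the following rule, over $\wt U$ and over $\wt U'$:
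\begin{equation}\label{rule}
\text{\emph{framed divisors on the same curve with trace $(\Gamma,\varepsilon)$ give the same operation.}}
\end{equation}
\end{notn}

\begin{lem}\label{exist}
There is a framed divisor $D'$ on $C'$ with trace $(\Gamma,\varepsilon)$ such that $\Pi|_{D'}\colon D'\to C$ is a closed embedding.
\end{lem}

\begin{proof}
By Lemma \ref{generic}, we may apply Lemma \ref{compact} to $C'$, the divisor $T$ and the point $c'$. We get $\bar C$, $L$, $s_\infty$ and $C^\circ\subset C'$. The scheme $\Gamma$ is local with closed point $c'$, so it lies in $C^\circ$. Let $\bar E$ and $\tau_n$ be as in Lemma \ref{boundary}.

For large $n$, the section $\tau_n$ extends to some $s\in H^0(\bar C,L^n)$. The zero scheme $D'$ of $s$ lies in $C^\circ$, so it is proper and affine, hence finite over $\wt U$. Framed by $s/s_\infty^n$, it has trace $(\Gamma,\varepsilon)$.

We may still add to $s$ any element of $\Lambda=H^0(\bar C,I_{\bar E}\otimes L^n)$. For large $n$ the sheaf $I_{\bar E}\otimes L^n$ is the product of a globally generated sheaf and a very ample line bundle. Hence, for distinct geometric points $y_1,y_2$ of the closed fibre of $\bar C-\bar E$, the vanishing of $s+v$ at both is a condition of codimension two on $v$ in the affine space $\Lambda\otimes\tilde\kappa$. The pairs with $\Pi(y_1)=\Pi(y_2)$ form a scheme of dimension at most one. Since $\tilde\kappa$ is infinite, we can choose $s$ so that $D'$ contains no such pair.

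A point of $D'\cap\bar E$ lies over $S$, where $\Pi$ is an isomorphism. So on closed fibres the finite unramified morphism $D'\to C$ is injective on geometric points, and is therefore a closed embedding. By Nakayama's lemma, $\cO(C)\to\cO(D')$ is surjective.
\end{proof}

\begin{lem}\label{compare}
Work over $\wt U$ or $\wt U'$. Let $D'\subset C'$ be a framed divisor which $\Pi$ maps isomorphically onto a closed subscheme $D\subset C$. Frame $D$ by means of the isomorphism of conormal modules induced by the \'etale morphism $\Pi$. Then $D'$ and $D$, with the same morphism to a target and the same marking, give the same operation.
\end{lem}

\begin{proof}
The scheme $D'$ is the graph over $D$ of a polynomial $\lambda$ on $\A^{m+n}$. If $D$ is framed by $(\varphi,\tilde f)$, then $D'$ is framed by $(p/p',\varphi,\tilde f)$. We have
\[
p(t)\equiv p(\lambda)+p'(\lambda)(t-\lambda)\pmod{(t-\lambda)^2},
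\]
and $p(\lambda)$ vanishes on $D$. So in the conormal module of $D'$ the element $p/p'$ is $t-\lambda$ plus a combination of $\varphi$ and $\tilde f$. The framing of $D'$ thus differs from $(t-\lambda,\varphi,\tilde f)$ by a unipotent matrix. Apply Lemma \ref{oper}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $D'$ from Lemma \ref{exist}, put $D=\Pi(D')$, and define
\[
l=(D',g')^\natural\colon Q(X')\to Q(\wt U),
\]
with the marking $\Gamma$. The divisor $D$ has trace $(\Gamma,\varepsilon)$. By Lemma \ref{compare} and \eqref{rule},
\[
l\circ\Pi^*=(D,g)^\natural=(\Delta,g)^\natural.
\]
This is the pull-back map, by Lemma \ref{oper}(4).

Now change base to $\wt U'$. The morphism $\wt U'\to X'$ lifts $\Delta$ to a section $\Delta'$ of $C'_{\wt U'}$, to which we transport the framing of $\Delta$. Since $\Pi$ identifies $\Delta'$ with $\Delta$ and $\Pi^{-1}(E)$ with $E$, the trace of $\Delta'$ is the base change of $(\Gamma,\varepsilon)$. By \eqref{rule},
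\[
\tilde\pi^*\circ l=(D'_{\wt U'},g')^\natural=(\Delta',g')^\natural.
\]
This is the pull-back map, by Lemmas \ref{compare} and \ref{oper}(4).
\end{proof}

It remains to pass from $\wt U$ back to $U$. We write $pr$ for projections from open subschemes of $\A^M_X$ and $\A^M_{X'}$ to $X$ and $X'$.

\begin{lem}\label{descend}
Let $W\subset\A^M_X$ and $W'\subset W\times_XX'$ be affine open subschemes with $W'_{x'}\ne\emptyset$. Then there are homomorphisms $\rho\colon Q(W)\to Q(U)$ and $\rho'\colon Q(W')\to Q(U')$ such that $\pi^*\rho=\rho'\Pi^*$, and such that $\rho\, pr^*$ and $\rho' pr^*$ are the restrictions $Q(X)\to Q(U)$ and $Q(X')\to Q(U')$.
\end{lem}

\begin{proof}
We have $W'_{x'}\subset W_x\subset\A^M_\kappa$. Apply Lemma \ref{move} to $\A^M_U$, its zero section, and the complement of the closed subset $\A^M_\kappa-W'_{x'}$. The schemes $G_i$ are finite over $U$, and their closed fibres map to $W'_{x'}$. So $G_i$ maps to $W$, and $G_i'=G_i\times_UU'$ maps to $W'$. These are morphisms over $X$, so the triples have full markings. Put
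\[
\rho=G_1^\natural-G_0^\natural,\qquad\rho'=(G_1')^\natural-(G_0')^\natural.
\]
The equality $\pi^*\rho=\rho'\Pi^*$ follows from Lemma \ref{oper}(1). The homotopy from $\Delta\sqcup G_0$ to $G_1$, mapped to $X$, gives $\rho\,pr^*=\Delta^\natural$, which is the restriction by Lemma \ref{oper}(4). Its base change to $U'$, mapped to $X'$, does the same for $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Represent a given element of $Q(U')$ by $\alpha\in Q(X')$, for a square shrunk as in Proposition \ref{key}. Represent $l(\alpha)$ by $\gamma\in Q(W)$. By Proposition \ref{key}, $\Pi^*\gamma=pr^*\alpha$ on some $W'$ as in Lemma \ref{descend}. Then
\[
\alpha|_{U'}=\rho'pr^*\alpha=\rho'\Pi^*\gamma=\pi^*\rho\gamma.
\]
So $\pi^*$ is surjective.

Represent an element of the kernel of $\pi^*$ by $\alpha\in Q(X)$ with $\Pi^*\alpha=0$, again after shrinking. Its pull-back to $\wt U$ is $l\,\Pi^*\alpha=0$. So $pr^*\alpha=0$ on some affine $W$ with $W_x\neq\emptyset$, and $\alpha|_U=\rho\,pr^*\alpha=0$.
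\end{proof}

\section{Failure of the \'etale excision}\label{sec-nec}

Here $B$ need not be noetherian. Note that subpresheaves and quotients of a stable admissible presheaf are stable and admissible. For $\A^1$-invariance, use the zero section.

\begin{proof}[Proof of Theorem \ref{nec}(a)]
For $Y\in Sm/B$ we have $Y_{\red}=Y\times_BB_{\red}$. Norms make $Y\mapsto\cO(Y_{\red})^\times$ a stable admissible presheaf. Let $\cF(Y)$ consist of the units which equal $1$ on some open and closed subset containing $Y_b$.

This is a subpresheaf. Indeed, let $Z$ be the support of a correspondence from $Y_1$ to $Y_2$. Let $Y_2^0\subset Y_2$ be open and closed, with empty fibre over $b$. Its preimage in $Z$ has open and closed image in $Y_1$, again with empty fibre over $b$. A unit which is $1$ outside $Y_2^0$ is sent to a unit which is $1$ outside this image.

Clearly $\cF(U')=0$. Since $\eta\in S$, the scheme $X'-S'$ has empty fibre over $b$, so $\cF(X'-S')$ contains all units. Shrink the square as in Remark \ref{shrink}(b). Replacing $t$ by $t+1$ if necessary and shrinking again, we may assume that $t$ is a unit on $X'$.

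Suppose that \eqref{exc} is surjective. Then, after a further shrinking, $t|_{(X'-S')_{\red}}$ is the pull-back of a function on $(X-S)_{\red}$. As $(t,\Pi)$ is an embedding, $\Pi$ is injective on geometric points over $X-S$. It is also injective over $S$. So the \'etale morphism $\Pi$ is an open embedding, and $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}(b)]
Let $\bar k$ be an algebraic closure of $k=\kappa(b)$, and let $\ell$ be a prime invertible in $k$. Put
\[
\cG(Y)=\bigoplus_iH^i_{\text{\'et}}(Y\times_B\bar k,\Z/\ell).
\]
The traces of \cite[XVII, 6.2.3]{SGA4} make $\cG$ a stable admissible presheaf.

We claim that $\cG(U-S)/\mathrm{Im}\,\cG(U)\neq0$. Over any field, the restriction of an admissible presheaf from a local scheme of a smooth variety to a non-empty open subscheme is injective \cite[Theorem 3.1]{DK}. Applying this over $k$, we see that $\cG(U)\to\cG(U-S)$ is injective. By the localization sequence, its cokernel is the colimit of the groups $\bigoplus_iH^i_{S}(X^\circ_{\bar k},\Z/\ell)$ over the neighbourhoods $X^\circ$ of $x$.

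Let $c$ be the least codimension in $X_b$ of a component of $S_b$ through $x$. For small $X^\circ$, all components of $S_b\cap X^\circ$ pass through $x$. By purity \cite[VI, \S9]{Mi}, the summand $i=2c$ is then the free $\Z/\ell$-module on the components of $S_{\bar k}\cap X^\circ_{\bar k}$ of codimension $c$. It is non-zero and does not change under further shrinking. This proves the claim, and the same argument applies to $U'$.

Let $\cF\subset\cG$ be the subpresheaf generated by the groups $\cG(V)$ for all quasi-compact open $V\subset X'$. Then $\cF(V)=\cG(V)$ for these $V$. Let $X^\circ\subset X$ be quasi-compact and open. Since (T) fails, the support of any framed correspondence from $X^\circ$ to such a $V$ has empty fibre over $\eta$, hence over $b$. So the correspondence acts on $\cG$ as zero, and $\cF(X^\circ)=0$. Therefore the excision maps of $\cF$ and $\cG/\cF$ are
\[
0\to\cG(U'-S')/\mathrm{Im}\,\cG(U')\qquad\text{and}\qquad\cG(U-S)/\mathrm{Im}\,\cG(U)\to0.
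\]
The first is not surjective and the second is not injective.
\end{proof}

\section{Henselian and arithmetic bases}

\begin{lem}\label{image}
Let $Y'\to Y$ be affine and \'etale, and let $T\to Y$ be finite locally free. The image of a $Y$-morphism $T\to Y'$ is open and closed in $Y'$ and finite \'etale over $Y$.
\end{lem}

\begin{proof}
The morphism $T\to Y'$ is finite locally free, so its image is open and closed. This image is affine, of finite type and universally closed over $Y$, hence finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hens}]
Put $R=\cO_{B,b}$ and suppose that $R$ is henselian. The smooth scheme $X'_b$ has a point over a finite separable extension of $\kappa(b)$. This point lifts to a point of $X'$ over a finite \'etale local $R$-algebra $R_1$. So $T=\Spec(\cO_{X,\eta}\otimes_RR_1)$ satisfies (T), and Theorem \ref{main} applies.

If $R$ is not henselian, there is a monic polynomial $p=a+tq(t)$ with $a\in\mathfrak m_R$ and $q(0)\in R^\times$ which has no root in $\mathfrak m_R$. Shrink $B$ so that $p$ is defined and $q(0)$ is invertible on it. Put
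\[
B'=\Spec\cO(B)[t,(qp')^{-1}]/(p).
\]
The morphism $B'\to B$ is \'etale, and it is an isomorphism over $\{a=0\}$. Take $X=\A^1_B$, $X'=\A^1_{B'}$, $S=\{a=0\}\times0$ and $x=(b,0)$.

Suppose that (T) holds. Apply Lemma \ref{access} to a noetherian model, as in Lemma \ref{noeth}, and change base. We get a non-empty finite syntomic $U$-scheme mapping to $B'$. Restrict it along the zero section $\Spec R\to U$. By Lemma \ref{image}, $B'_R$ has a non-empty open and closed part which is finite \'etale over $R$. Its degree is one, as the closed fibre shows. This gives a root of $p$ in $\mathfrak m_R$, a contradiction. So (T) fails, and Theorem \ref{nec}(b) applies.
\end{proof}

For the next proof we use Rumely's theorem \cite{Ru}, \cite[Th\'eor\`eme 1.7]{MB}. It concerns an irreducible affine scheme of finite type which maps onto a non-empty open subscheme $\Spec A$ of the spectrum of a ring of integers, with geometrically irreducible generic fibre. Such a scheme has a point over the integral closure of $A$ in some finite field extension.

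\begin{proof}[Proof of Corollary \ref{arith}]
Being normal, $X$ and $X'$ are schemes over the rings of integers of $K$ and $K'$. Let $O\subset O'$ be the local rings at $\mathfrak p$ and $\mathfrak p'$, and put $R=\cO_{B,b}$. Both rings are \'etale over $R$, because $X_b$ and $X'_b$ are reduced. By Theorem \ref{main}, we must show that (T) holds if and only if $O'$ is finite over $O$.

Suppose that $O'$ is finite over $O$. The generic fibre of $X'$ is geometrically irreducible over $K'$. By Rumely's theorem, $X'$ has a point over the integral closure $O''$ of $O'$ in a finite extension. The ring $O''$ is regular and is finite flat over $O$, hence syntomic over $O$. So $T=\Spec(\cO_{X,\eta}\otimes_OO'')$ satisfies (T).

Conversely, assume (T) and take $T\to X'$ from Lemma \ref{access}. Since $X'_b$ is connected, $X'_R$ maps to $\Spec O'$. So we get a $U$-morphism $T\to U\otimes_RO'$. The subscheme $U\otimes_OO'$ is open and closed in $U\otimes_RO'$. It is connected, since $K$ is algebraically closed in the function field of $X$. It meets the image of $T$, since $T$ meets the component of $x'$. By Lemma \ref{image}, $U\otimes_OO'$ is finite over $U$. By faithfully flat descent, $O'$ is finite over $O$.
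\end{proof}

We turn to Theorem \ref{zarnis}, where $B$ is separated and noetherian. Recall that a presheaf has Nisnevich descent if and only if it vanishes on $\emptyset$ and takes elementary distinguished squares to cartesian squares \cite[\S3.1]{MV}. The implication (i)$\Rightarrow$(ii) is immediate.

\begin{proof}[Proof of Theorem \ref{zarnis}, {\rm (iii)$\Rightarrow$(i)}]
Let $\cE$ be an $\A^1$-invariant presheaf of spectra on $\Corr(B)$ with Zariski descent. Put
\[
\cE(Y,S_Y)=\fib\big(\cE(Y)\to\cE(Y-S_Y)\big).
\]
There is a functor from Voevodsky's framed correspondences to the homotopy category of $\Corr(B)$ which takes $\sigma$ to the identity and disjoint supports to sums \cite[\S3.4]{EHKSY}. In $\Corr(B)$, composition with an open embedding of targets is an inclusion of connected components of mapping spaces. So the space of maps from the arrow $Y_1-S_1\to Y_1$ to the arrow $Y_2-S_2\to Y_2$ is the union of those components of $\mathrm{Map}(Y_1,Y_2)$ which satisfy the support condition for pairs. Hence each $\pi_i\cE(-,-)$ is a theory with supports. It is Zariski excisive by Zariski descent.

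Given a square \eqref{square}, consider the morphism
\[
\cE(V,S\cap V)\longrightarrow\cE(\Pi^{-1}V,S'\cap\Pi^{-1}V)
\]
of Zariski sheaves of spectra in the open subset $V\subset X$. Both stalks vanish at points outside $S$. At $x\in S$, Zariski excision identifies the map of stalks with $\cE(U,S_U)\to\cE(U',S_{U'})$. All local rings of $B$ are henselian, so (T) holds, as in the proof of Corollary \ref{hens}. By Theorem \ref{suff}(II), the map of stalks is an equivalence.

The space $X$ is noetherian of finite dimension, so equivalences of sheaves are detected on stalks \cite[7.2.1.12, 7.2.4.17]{Lu}. Thus $\cE(X,S)\to\cE(X',S')$ is an equivalence, as required.

A complex of presheaves with transfers restricts to a presheaf of spectra on $\Corr(B)$ \cite[\S5.3]{EHKSY}. So the case of finite correspondences follows too.
\end{proof}

For the converse we need two lemmas. Let $B_1$ be a reduced irreducible component of $B$, and let $b\in B_1$ have codimension one. By the Krull--Akizuki theorem, the normalization of $\cO_{B_1,b}$ is a semi-local Dedekind domain. We call its localizations at maximal ideals \emph{branches of $B$ at $b$}.

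\begin{lem}\label{branch}
If all branches of $B$ are henselian, then $B$ satisfies {\rm (iii)}.
\end{lem}

\begin{proof}
A field with a henselian discrete valuation $v$ has no other normalized discrete valuation $w$. Otherwise, choose $a$ with $v(a-1)>0$ and $w(a)=1$. Then $a$ is an $\ell$-th power for every prime $\ell$ with $v(\ell)=0$, which contradicts $w(a)=1$.

As $B$ is separated, each component $B_1$ therefore has at most one point of codimension one, and a single branch there. A noetherian domain of dimension at least two has infinitely many primes of height one. So $B_1$ is a point, or it is local of dimension one with henselian normalization.

It follows that every integral scheme finite over $B$ is local. Then every connected scheme finite over $B$ is local, since irreducible components which meet have the same closed point. This gives (iii).
\end{proof}

\begin{lem}\label{ramif}
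Let $V$ be a non-henselian discrete valuation ring with fraction field $K$. There is a finite separable extension $K'\neq K$ with exactly one place over $V$ of ramification index one, and this place has trivial residue extension.
\end{lem}

\begin{proof}
Choose a finite extension $K_1\ne K$ inside the fraction field of $V^h$. It is separable, and it has a place $w_0$ over $V$ with $e=f=1$. Since $\sum e_if_i=[K_1:K]>1$, there are other places $w_1,\dots,w_s$ over $V$, with $s\ge1$. Normalize all of them. Choose $\lambda,\mu\in K_1$ with
\[
w_i(\mu)=1\ \ (i\ge0),\qquad w_0(\lambda)=0,\qquad w_i(\lambda)>0\ \ (i\geq1).
\]
Put $K'=K_1[t]/(t^3+\lambda t^2+\mu)$. The polynomial is Eisenstein at $w_1,\dots,w_s$. So it is irreducible, and these places are totally ramified in $K'$. It is separable because $\lambda\neq0$. At $w_0$ it has one root of valuation $0$ and two roots of valuation $1/2$. So above $w_0$ there are one place with $e=f=1$ and one place with $e=2$.
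\end{proof}

\begin{proof}[Proof of Theorem \ref{zarnis}, {\rm (ii)$\Rightarrow$(iii)}]
The argument is the same for framed and for finite correspondences. Suppose that (iii) fails. By Lemma \ref{branch} there is a non-henselian branch $V$ at some point $b$. Let $K$ and $k$ be its fraction and residue fields. Take $K'$ from Lemma \ref{ramif}, and let $V'\subset K'$ be the valuation ring of the unramified place. It is \'etale over $V$, with residue field $k$.

\emph{Step 1.} Call a connected smooth $V$-scheme \emph{primitive} if its closed fibre is non-empty and $K'$ has no $K$-embedding into its function field. Suppose that $K'$ does embed into the function field of a connected smooth $V$-scheme $Y$. Then $Y$ maps to the normalization of $V$ in $K'$. The closed fibre of $Y$ is reduced, so this morphism lands in $\Spec V'$.

Let $Y_1$ be primitive, let $Z$ be integral and finite surjective over $Y_1$, and let $Z\to Y_2$ be a $V$-morphism to a connected smooth $V$-scheme. We claim that $Y_2$ is primitive. Its closed fibre is clearly non-empty. So if the claim fails, we get a morphism $Z\to Y_1\otimes_VV'$. Its image is closed and irreducible and dominates $Y_1$, so it is a connected component of this regular scheme. This component is finite \'etale over $Y_1$, and of degree one, as the closed fibre shows. Then $Y_1$ maps to $\Spec V'$, a contradiction.

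\emph{Step 2.} For $Y\in Sm/V$, let $\beta Y$ be the union of the primitive components of $Y$. By Step 1, the inclusion $\beta Y_2\to Y_2$ induces an equivalence on spaces of correspondences from $\beta Y_1$. So $\beta$ is a functor on the category of correspondences, namely the right adjoint to the inclusion of the full subcategory of objects $\beta Y$. Define a functor from correspondences over $B$ to correspondences over $k$ by
\[
\Phi(Y)=\beta(Y\times_BV)\otimes_Vk.
\]
The scheme $\Phi(Y)$ is open and closed in $Y\times_Bk$. For an open $Y^\circ\subset Y$ we have $\Phi(Y^\circ)=\Phi(Y)\times_YY^\circ$, since the condition on $K'$ depends only on function fields. Moreover, $Y\times\A^1$ and $Y\times\Gm$ are primitive exactly when $Y$ is. By the adjunction, $\Phi$ commutes with the functors $-\times\A^1$ and $-\times\Gm$, compatibly with projections and unit sections.

Let $(\cE_n)$ be the motivic cohomology spectrum over $k$. By the preceding paragraph, $(\cE_n\circ\Phi)$ is a $\Gm$-spectrum of $\A^1$-invariant presheaves with Zariski descent over $B$.

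\emph{Step 3.} Let $\wt R$ be the normalization of $\cO_{B_1,b}$, so that $V$ is a localization of $\wt R$. The ring $\wt R\otimes_{\cO_{B,b}}\cO^h_{B,b}$ is integral over a henselian local ring. So its localization at the maximal ideal above that of $V$ is henselian, and it receives a $V$-morphism from $V'$. Hence there is an \'etale neighbourhood $B'$ of $b$, with $B'_b\cong b$, such that $K'$ embeds into the function field of the component of $B'\times_BV$ with non-empty closed fibre. Thus $\Phi(B')=\emptyset$.

After shrinking, $B'$ maps to an open neighbourhood $B^\circ$ of $b$ and is an isomorphism over $S=\overline{\{b\}}\cap B^\circ$. This gives an elementary distinguished square. The functor $\Phi$ takes $B^\circ$ to $\Spec k$ and the other three corners to $\emptyset$. Since $\cE_0(\Spec k)\ne0$, the presheaf $\cE_0\circ\Phi$ does not have Nisnevich descent. So (ii) fails.
\end{proof}

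\section{Appendix}

Here we construct the compactifications used in Lemmas \ref{lineq} and \ref{exist}. Let $C$ be a framed curve over a noetherian semi-local affine scheme $P$.

\begin{lem}\label{compact}
Let $D\subset C$ be an effective Cartier divisor finite over $P$. Let $\Sigma$ be a finite set of closed points of the closed fibres of $C$. Assume that every irreducible component of a closed fibre which meets $\Sigma$ also meets $D$. Then there are a scheme $\bar C$ finite over $\PP^1_P$, an ample line bundle $L$ on $\bar C$ and a section $s_\infty$ of $L$ such that
\begin{itemize}
\item[(a)] the scheme $\{s_\infty=0\}$ is finite over $P$;
\item[(b)] the affine scheme $C^\circ=\{s_\infty\ne0\}$ is isomorphic over $P$ to an open neighbourhood of $D\cup\Sigma$ in $C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C^+$ be the scheme-theoretic closure of $C$ in $\PP^N_P$. Since $D$ is finite over $P$, it is closed in $C^+$, and it is a Cartier divisor there. Consider the exact sequences
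\[
0\to\cO((n-1)D)\to\cO(nD)\to\cO(nD)|_D\to0 .
\]
As $D$ is affine, the maps $H^1(C^+,\cO((n-1)D))\to H^1(C^+,\cO(nD))$ are surjective. These are noetherian modules, so the maps are bijective for large $n$. For such $n$, every section of $\cO(nD)|_D$ extends to $C^+$. This line bundle is trivial, because $D$ is semi-local. So $\cO(nD)$ has a section with no zeros on $D$. Together with the canonical section it defines a morphism
\[
h\colon C^+\to\PP^1_P,\qquad h^{-1}(0)=nD.
\]

Let $C^+\to\bar C\to\PP^1_P$ be the Stein factorization of $h$. By Zariski's main theorem \cite[4.4.1]{EGA}, the points which are isolated in their $h$-fibres form an open subscheme of $C^+$, and it is embedded in $\bar C$ as an open subscheme. Let $C_1$ be its intersection with $C$.

Clearly $D\subset C_1$. Every component of a closed fibre of $C$ has positive dimension, as $C$ is given by $N-1$ equations. If such a component meets $D$, then it is a curve on which $h$ is not constant. Hence $\Sigma\subset C_1$.

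The preimage of the zero section of $\PP^1_P$ in $\bar C$ is the set $D$. So a closed subscheme of $\bar C$ disjoint from $D$ is affine and proper over $P$, hence finite. Let $L$ be a high power of the pull-back of $\cO(1)$. Then $L$ has a section $s_\infty$ which vanishes on $\bar C-C_1$ and has no zeros on the semi-local closed subscheme $D\cup\Sigma$. It satisfies (a) and (b).
\end{proof}

\begin{lem}\label{boundary}
In the situation of Lemma \ref{compact}, let $E\subset C$ be a closed subscheme with finite closed fibres. Let $\Gamma\subset E\cap C^\circ$ be a closed subscheme finite over $P$, and let $\varepsilon$ generate its conormal module in $E$. Let $\bar E\subset\bar C$ be the scheme-theoretic union of $\{s_\infty=0\}$ and the closure of $E\cap C^\circ$.

Then $\bar E$ is finite over $P$ and $\bar E\cap C^\circ=E\cap C^\circ$. For every $n$ there is a section $\tau_n\in H^0(\bar E,L^n)$ with zero scheme $\Gamma$ such that $\tau_n/s_\infty^n$ represents $\varepsilon$.
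\end{lem}

\begin{proof}
The equality is clear, and it shows that $\bar E$ has finite closed fibres. Since $\bar E$ is proper over $P$, it is finite by the semicontinuity of fibre dimension. So $\bar E$ is semi-local.

Let $I$ be the ideal of $\Gamma$ in $\bar E$. By the Chinese remainder theorem, the generator $\varepsilon s_\infty^n$ of $I/I^2\otimes L^n$ lifts to an element $\tau_n$ of $I\otimes L^n$ which does not vanish at the closed points outside $\Gamma$. By Nakayama's lemma, $\tau_n$ generates $I\otimes L^n$.
\end{proof}

\end{document}
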